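\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\pf}[1]{\noindent{\it Proof of #1:}\ }
\newcommand{\QED}{ Q.E.D.\medskip}

\begin{document}

\begin{center}
{\Large\bf GROWTH RATES FOR THE MODIFIED\\[4pt] K\"AHLER-RICCI FLOW}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the potential and the length of the modified K\"ahler-Ricci flow on a Fano
manifold are either bounded, or of exact order $\log t$, or of exact order $t$. The second
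case occurs precisely when the modified Mabuchi energy is bounded below and there is no
soliton. The scalar curvature term then decays like $1/t$, up to a logarithm. The limit of
the flow is allowed to be singular.
\end{abstract}

\section{Introduction}

Let $M$ be a Fano manifold of dimension $n$, and let $X$ be a holomorphic vector field,
possibly zero, whose imaginary part generates a compact torus $\mathbf T$. Denote by
$\mathcal K_X$ the set of $\mathbf T$-invariant K\"ahler metrics
$\omega=\frac i2g_{\bar kj}dz^j\wedge d\bar z^k$ in $\pi c_1(M)$. We consider the modified
K\"ahler-Ricci flow
\begin{equation}\label{flow}
\dot g_{\bar kj}=-R_{\bar kj}+g_{\bar kj}+\nabla_jX_{\bar k},\qquad
\omega(0)=\omega_0\in\mathcal K_X,
\end{equation}
whose fixed points are the K\"ahler-Ricci solitons with respect to $X$.

We follow the notation of Phong-Song-Sturm-Weinkove \cite{PSSW}. The Hamiltonian $\theta$ and
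the Ricci potential $f$ of $\omega$ are given by
\[
X_{\bar k}=\partial_{\bar k}\theta,\qquad g_{\bar kj}-R_{\bar kj}=\partial_j\partial_{\bar k}f,
\qquad \int_Me^\theta\omega^n=\int_Me^{-f}\omega^n=\int_M\omega^n=:V.
\]
Put $u=f+\theta$, so that $-\Delta u=R-n-\nabla_jX^j$, and
$Y_X=\int_M|\nabla u|^2e^\theta\omega^n$. The potential $\varphi$ of the flow solves
$\dot\varphi=\log(\omega^n/\omega_0^n)+\varphi+\theta+f(\omega_0)$, with the constant initial
value for which $\dot\varphi$ stays bounded. The modified Mabuchi energy and Futaki invariant
\cite{TZ2} are defined by
\[
\delta\mu_X=\frac1V\int_M\delta\varphi\,(\Delta+X)u\;e^\theta\omega^n,\qquad
F_X(Z)=-\int_M(Zu)\,e^\theta\omega^n,
\]
and $\lambda(t)$ is the lowest positive eigenvalue of $\bar\partial^\dagger\bar\partial$ on
$T^{1,0}$ vector fields. Two conditions are used in \cite{PSSW}:

\medskip
$(A_X)$\quad $\mu_X$ is bounded below on $\mathcal K_X$;\qquad\qquad
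$(S)$\quad $\inf_{t\ge0}\lambda(t)>0$.
\medskip

It is proved there that convergence of the flow is equivalent to each of the following: a
bound for $\|\varphi\|_{C^0}$; the integrability in time of $\|R-n-\nabla_jX^j\|_{C^0}$; the
exponential decay of $Y_X$; the conjunction of $(A_X)$ and $(S)$. Under $(A_X)$ alone,
$\|R-n-\nabla_jX^j\|_{C^0}$ is shown to lie in $L^p(dt)$ for $p>2$.

Much has been learned since. The flow converges whenever a soliton exists
\cite{TZ3,TZZZ,DS}. For $X=0$, finite length in any of several metrics implies convergence
\cite{CR,McF,DH}. In general the flow has a unique Gromov-Hausdorff limit, a possibly
singular soliton $M_\infty$, by Chen-Wang \cite{CW} and Chen-Sun-Wang \cite{CSW}. Rates have
been obtained when $M_\infty$ is \emph{smooth}. In that case Sun-Wang \cite{SW} proved
polynomial convergence modulo diffeomorphisms. Very recently Lam \cite{Lam} treated
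K-semistable $M$ with $X=0$ and $M_\infty$ smooth, and determined the flow up to bounded
Mabuchi distance by an expansion in $\log t,\log\log t,\dots$. These works rely on the
{\L}ojasiewicz-Simon inequality or on Kuranishi theory at $M_\infty$. Our first theorem gives
the order of growth of the flow for every $X$, with no hypothesis on $M_\infty$.

\begin{theorem}\label{T1}
Let $\omega_0\in\mathcal K_X$, and let $\mathcal G(t)$ be any one of the three quantities
\[
\|\varphi(t)\|_{C^0},\qquad \int_0^t\|R-n-\nabla_jX^j\|_{C^0}\,ds,\qquad \int_0^tY_X^{1/2}\,ds .
\]
Exactly one of the following holds, the inequalities being valid for all large $t$.

\smallskip
(i) There is a soliton with respect to $X$. The flow converges exponentially fast in
$C^\infty$, and $\mathcal G$ is bounded.

\smallskip
(ii) There is no such soliton, and $(A_X)$ holds. Then
\[
C^{-1}\log t\le\mathcal G(t)\le C\log t,\qquad
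\osc\varphi(t)\ge\frac12\log\frac t{\log t}-C.
\]

(iii) Condition $(A_X)$ fails. Then $C^{-1}t\le\mathcal G(t)\le Ct$.
\end{theorem}

Case (i) is the known convergence theorem, and the main content is (ii). The theorem shows
that the first three criteria of \cite{PSSW} can be weakened to
$\liminf\mathcal G(t)/\log t=0$. For instance, $Y_X=o(t^{-2})$ already forces exponential
convergence. The threshold $\log t$ is attained by \emph{every} flow in case (ii). For $X=0$
the three cases are K-polystability, strict K-semistability and K-instability
\cite{CDS,Be,Li}. Case (ii) occurs with $M_\infty$ singular already in dimension three, in
the Mori-Mukai family 2.26 \cite{ACC}.

The upper bounds come from the next theorem, which extends the range $p>2$ to the optimal one.

\begin{theorem}\label{T2}
Assume $(A_X)$. Then for $t\ge2$ we have $\int_0^t\|R-n-\nabla_jX^j\|_{C^0}ds\le C\log t$, and
\begin{equation}\label{rate}
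\|R-n-\nabla_jX^j\|_{C^0}+Y_X^{1/2}\le C\,\frac{\log t}t,\qquad
\mu_X(\omega(t))-\inf\mu_X\le C\,\frac{(\log t)^2}t .
\end{equation}
In particular $\int_0^\infty\|R-n-\nabla_jX^j\|_{C^0}^p\,dt<\infty$ for every $p>1$.
\end{theorem}

In case (ii) the last integral diverges for $p\le1$, so the power of $t$ in the first
estimate of (\ref{rate}) is optimal. We have not been able to decide whether the logarithm
can be removed there; see Section \S\ref{remarks}.

Next we turn to condition $(S)$. Munteanu-Sz\'ekelyhidi \cite{MS} weakened the accompanying
hypothesis on the Mabuchi energy, and Z.~Zhang \cite{ZZ} replaced it by the vanishing of the
Futaki invariant. The uniform spectral gap can be weakened as well.

\begin{theorem}\label{T3}
The flow (\ref{flow}) converges exponentially fast to a soliton if and only if
\[
F_X\equiv0\qquad\text{and}\qquad\limsup_{t\to\infty}\frac1{\log t}\int_0^t\lambda(s)\,ds=\infty .
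\]
\end{theorem}

All three theorems rest on the following substitute for the {\L}ojasiewicz inequality. Here
$D$ is the modified Ding functional, recalled in Section \S\ref{prelim}.

\begin{theorem}\label{T4}
Assume $(A_X)$. There is a constant $C$ such that for each $0<\e\le\frac12$ there is a metric
$\omega_\e=\omega_0+\frac i2\partial\bar\partial\varphi_\e\in\mathcal K_X$ with
\[
D(\omega_\e)\le\inf D+\e,\qquad \|\varphi_\e\|_{C^0}\le C\log\frac1\e .
\]
\end{theorem}

The main new ingredient is Proposition \ref{hessian}. It compares second variations of
Ding-type functionals at two metrics, with a constant depending only on the oscillation of
their difference. Since no derivatives enter the constant, we can transfer estimates from
Fubini-Study metrics, and avoid any analysis of the soliton near the singular set of
$M_\infty$.

The paper is arranged as follows. Section \S\ref{prelim} contains background, and Section
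\S\ref{comparison} two comparison estimates which need no stability assumption. In Section
\S\ref{degeneration} we describe the degeneration defined by the flow. Theorems \ref{T4},
\ref{T2}, \ref{T1} and \ref{T3} are proved, in that order, in Sections
\S\ref{P4}--\S\ref{P3}, and Section \S\ref{remarks} lists some remarks and questions.

\section{The modified Ding functional and K\"ahler-Ricci flow}\label{prelim}

From now on $\|\cdot\|$ is the $C^0$ norm, and $C,c$ are positive constants depending only on
$M,X,\omega_0$. The torus in \cite{PSSW} is a circle, but the proofs of the results that we
quote use only its compactness.

\subsection{The modified Ding functional}

Let $\cH$ be the space of smooth $\mathbf T$-invariant metrics $\phi$ on $-K_M$ with
$\omega_\phi=\frac i2\partial\bar\partial\phi>0$. We use additive notation, so $e^{-\phi}$ is
a volume form. Each $\phi$ defines two probability measures
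\[
\rho_\phi=\frac{e^{-\phi}}{\int_Me^{-\phi}}=\frac1Ve^{-f}\omega_\phi^n,\qquad
\nu_\phi=\frac1Ve^\theta\omega_\phi^n=e^u\rho_\phi .
\]
Recall from \cite[\S2]{PSSW} that $\|\theta\|$ is independent of $\phi$ and that
$\theta_\phi-\theta_\psi=X(\phi-\psi)$. Thus $\delta\nu_\phi=((\Delta+X)\delta\phi)\,\nu_\phi$.
Define
\[
B(\phi)=-\log\int_Me^{-\phi},\qquad \delta\cE_X=\int_M\delta\phi\;\nu_\phi,\qquad D=B-\cE_X .
\]
We write $\cE_0$ for the functional $\cE_X$ with $X=0$. We have
$|D(\phi)-D(\psi)|\le\osc(\phi-\psi)$, and a comparison of first variations gives
\begin{equation}\label{MD}
\mu_X=D+\int_Mu\,\nu_\phi+{\rm const},\qquad\text{where }\int_Mu\,\nu_\phi\ge0 .
\end{equation}

\subsection{The modified K\"ahler-Ricci flow}

Choose $\phi_0$ with curvature $\omega_0$ and $B(\phi_0)=0$, and write (\ref{flow}) as
$\dot\phi_t=u$. Then $\phi_t-\phi_0$ and $\varphi(t)$ differ by a constant. Along the flow
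$f,u,|\nabla u|,\Delta u,|X|$ and the Sobolev constant are bounded. This follows from the
work of Perelman, Q.~Zhang and Ye; see \cite[\S\S2,3]{PSSW}. Since
$\dot\varphi=u+B(\phi_0+\varphi)$ is bounded and
$\inf\varphi\le B(\phi_0+\varphi)\le\sup\varphi$,
\begin{equation}\label{osc}
\tfrac12\osc\varphi\le\|\varphi\|\le\osc\varphi+C .
\end{equation}
Define $h=h(t)\ge0$ by
\[
h^2=-\int_Mu\,\rho=\int_M(e^u-1-u)\,\rho .
\]
As $u$ is bounded, $h$ is comparable to the $L^2$ norms of $u$ and of $e^u-1$.

\begin{lemma}\label{basic}
The function $h$ is non-increasing, and $h^2\le-\frac d{dt}D(\phi_t)\le Ch^2$. For $t\ge3$,
\begin{equation}\label{smoothing}
h\le CY_X^{1/2},\qquad Y_X^{1/2}\le C\|\Delta u\|,\qquad \|u(t)\|+\|\Delta u(t)\|\le Ch(t-3).
\end{equation}
\end{lemma}

\pf{Lemma \ref{basic}} We have $\dot u=(\Delta+X)u+u+h^2$ and $\dot\rho=-(u+h^2)\rho$. Hence
\begin{equation}\label{hdot}
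-\frac d{dt}h^2=\int_M|\nabla u|^2\rho-\Var_\rho(u),
\end{equation}
which is non-negative by Futaki's Poincar\'e inequality \cite{F}. Next,
$-\dot D=\int u(e^u-1)\rho$ lies between $h^2$ and $Ch^2$. We also have
$h^2=\log\int e^{u+h^2}\rho\le C\Var_\rho(u)\le CY_X$, and $Y_X\le Ch\|\Delta u\|$ by
integration by parts. This gives the first two inequalities in (\ref{smoothing}). Parabolic
Moser iteration in the equation for $u$ gives $\|u(t+1)\|\le Ch(t)$. Finally, the smoothing
lemma \cite[Lemma 10]{PSSW} and the uniform bound on $\Delta u$ give
$\|\Delta u(t+2)\|\le C\|u(t)\|$.\QED

\subsection{Geodesics}

A path $\Phi_s$ of metrics is a subgeodesic if it is plurisubharmonic when $s$ is viewed as
the real part of a complex variable. For a smooth path in $\cH$ this means that
$c(\Phi):=\ddot\Phi-|\nabla\dot\Phi|^2\ge0$, and then
$\frac{d^2}{ds^2}\cE_X=\int c(\Phi)\,\nu_\Phi$. The geodesic from $\phi$ to $\psi$ is the
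largest subgeodesic with these endpoints. It is of class $C^1$ \cite{Ch}, and two geodesics
parametrized by $[0,1]$ satisfy
\begin{equation}\label{maxp}
\|\Phi_s-\Phi_s'\|\le(1-s)\|\Phi_0-\Phi_0'\|+s\|\Phi_1-\Phi_1'\| .
\end{equation}
The functional $B$ is convex on subgeodesics \cite{Bo}, and $\cE_X$ is affine on geodesics and
concave on linear segments \cite{BW}. So $D$ is convex on geodesics. With
$v=v(\phi,\psi):=\dot\Phi_0$ we obtain
\begin{equation}\label{convex}
D(\phi)-D(\psi)\le\int_Mv\,(\nu_\phi-\rho_\phi).
\end{equation}
Put $d(\phi,\psi)^2=\int v^2\nu_\phi$. Note that $d(\phi,\psi)\le\|v\|\le\|\phi-\psi\|$.

\begin{lemma}\label{distance}
The function $d$ is symmetric and satisfies the triangle inequality. For $\psi\in\cH$ we
have along the flow
\begin{equation}\label{evi}
\frac12\frac d{dt}d(\phi_t,\psi)^2\le-\int_Mv(\phi_t,\psi)\,(\nu-\rho)+C\|u\|^2d(\phi_t,\psi),
\end{equation}
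and the first term on the right is at most $D(\psi)-D(\phi_t)$.
\end{lemma}

For $X=0$, the corresponding inequality for the inverse Monge-Amp\`ere flow appears in
\cite{CHT}, and the two flows are compared in this way in \cite{Lam}.\medskip

\pf{Lemma \ref{distance}} We insert the weight in the argument of Chen \cite{Ch}. Let $\phi_t$
be any smooth path in $\cH$, and join $\phi_t$ to $\psi$ by the smooth solution $\Phi(s,t)$ of
$c(\Phi)\omega_\Phi^n=\delta\,\omega_0^n$. As $\delta\to0$ it is bounded in $C^1$ and tends to
the geodesic in $C^1$. The maximum principle gives $|\partial_t\Phi|\le\|\dot\phi_t\|$.
Integrating by parts,
\begin{gather*}
\frac12\,\partial_s\int_M(\partial_s\Phi)^2\nu_\Phi=\int_M\partial_s\Phi\;c(\Phi)\,\nu_\Phi=O(\delta),\\
\frac12\,\partial_t\int_0^1\!\!\int_M(\partial_s\Phi)^2\nu_\Phi\,ds
=-\int_M\partial_s\Phi|_{s=0}\,\dot\phi_t\,\nu_{\phi_t}
-\int_0^1\!\!\int_M\partial_t\Phi\;c(\Phi)\,\nu_\Phi\,ds .
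\end{gather*}
By the first line, the length of $\Phi(\cdot,t)$ tends to $d$ and its energy to $d^2$. In
particular $d$ is symmetric. Integrating the second line in $t$ and letting $\delta\to0$
gives $\frac12\frac d{dt}d^2=-\int v\dot\phi_t\,\nu$. So $d(\cdot,\psi)$ changes along a path
by at most its length, whence the triangle inequality. Along the flow,
$|u\nu-(\nu-\rho)|\le Cu^2\nu$, and (\ref{evi}) follows. The last claim is
(\ref{convex}).\QED

\section{Two comparison estimates}\label{comparison}

For a smooth $T^{1,0}$ vector field $W$ and $\chi\in\cH$, set
\[
\dv_\chi W=\partial_jW^j-W^j\partial_j\chi,\qquad
a(W)=\partial_{\bar k}W^j\;\overline{\partial_{\bar j}W^k}.
\]
Two integrations by parts give the classical identity (cf.\ \cite{F,Bo}, and \cite{Do} for a
related indefinite form)
\begin{equation}\label{bochner}
\int_Ma(W)\,e^{-\chi}=\int_M\big(|\dv_\chi W|^2-|W|_\chi^2\big)e^{-\chi}.
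\end{equation}
We shall exploit two properties of $a(W)$. It involves no metric. And if $W$ is the gradient
$\nabla_\phi v=g^{j\bar k}\partial_{\bar k}v\,\partial_j$ of a complex function with respect
to \emph{any} K\"ahler metric $\omega_\phi$, then $a(W)=|\bar\partial W|_\phi^2\ge0$
pointwise, because $\nabla_{\bar j}\nabla_{\bar k}v$ is symmetric.

The operator $\Box_\phi=-\dv_\phi\nabla_\phi$ is self-adjoint on complex functions in
$L^2(\rho_\phi)$. By (\ref{bochner}) its non-zero eigenvalues are at least $1$, and
$\nabla_\phi$ identifies the eigenspace for $1$ with $H^0(M,T^{1,0})$.

\subsection{The second variation of the twisted Ding functional}

For $0<\e<1$ and $\phi,\psi\in\cH$ we write $\chi=(1-\e)\phi+\e\psi$, and define
\begin{equation}\label{Fdef}
\cF_\e(\psi)=\inf_{\phi\in\cH}\big\{B(\chi)-(1-\e)\cE_X(\phi)\big\}.
\end{equation}
The expression in braces is convex on geodesics in $\phi$. Hence the infimum is attained at
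any solution of
\begin{equation}\label{twisted}
\nu_\phi=e^{-\chi}.
\end{equation}

\begin{proposition}\label{hessian}
Let $\psi_s$ be a smooth subgeodesic in $\cH$, and let $\phi\in\cH$ solve (\ref{twisted})
for $\psi=\psi_{s_0}$. Then $\cF_\e(\psi_s)$ is smooth near $s_0$, and at $s_0$
\[
0\le\frac{d^2}{ds^2}\cF_\e(\psi_s)\le e^{\osc(\phi-\psi)}\,\frac{d^2}{ds^2}B(\psi_s).
\]
\end{proposition}

\pf{Proposition \ref{hessian}} Put $w=\dot\psi_{s_0}$ and $\xi=\nabla_\psi w$. For the moment
let $\phi\in\cH$ be arbitrary. Consider the following functional of $W$, which we rewrite by
(\ref{bochner}):
\begin{align}
Q_\phi(W)&=\int_M\big(a(W)+\e|W-\xi|_\psi^2\big)e^{-\chi}\label{Q1}\\
&=\int_M\big(|\dv_\chi W|^2-(1-\e)|W|_\phi^2+2\e w\,{\rm Re}\dv_\chi W+\e|\xi|_\psi^2\big)e^{-\chi}.
\label{Q2}
\end{align}
The operator $\Box=-\dv_\chi\nabla_\phi$ is self-adjoint in $L^2(e^{-\chi})$. Its non-zero
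eigenvalues exceed $1-\e$, by (\ref{bochner}) and $\omega_\chi>(1-\e)\omega_\phi$. So there is
a unique complex function $v$, depending smoothly on $\phi$, with
\begin{equation}\label{lin}
\Box v-(1-\e)v=\e w .
\end{equation}
Set $W_\phi=\nabla_\phi v$. The derivative of (\ref{Q2}) at $W_\phi$ in an arbitrary
direction $Z$ is
\[
2\,{\rm Re}\int_M\big(\dv_\chi W_\phi+(1-\e)v+\e w\big)\,\overline{\dv_\chi Z}\,e^{-\chi}=0 .
\]
The value of a quadratic functional at a critical point is its constant term plus half its
linear term. Thus
\begin{equation}\label{value}
q(\phi):=\frac{Q_\phi(W_\phi)}{\int_Me^{-\chi}}
=\e\int_M\big(|\xi|_\psi^2-w\,{\rm Re}\,\Box v\big)\rho_\chi .
\end{equation}

Now vary $\phi$. As $W_\phi$ is critical, we may hold it fixed when differentiating, and then
(\ref{Q1}) depends on $\phi$ only through $e^{-\chi}$. Therefore
\[
\delta q=-(1-\e)\int_M\Big(\delta\phi-\int_M\delta\phi\,\rho_\chi\Big)
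\big(a(W_\phi)+\e|W_\phi-\xi|_\psi^2\big)\rho_\chi .
\]
The second factor is pointwise non-negative, since $W_\phi$ is a gradient. Hence $q\ge0$ and
$|\delta q|\le\osc(\delta\phi)\,q$. Integrating along the segment from $\psi$ to $\phi$,
\begin{equation}\label{harnack}
0\le q(\phi)\le e^{\osc(\phi-\psi)}q(\psi).
\end{equation}
To evaluate $q(\psi)$, decompose $w=\sum w_\Lambda$ into eigenfunctions of $\Box_\psi$. By
(\ref{lin}) and (\ref{value}),
\begin{equation}\label{qpsi}
q(\psi)=\sum_{\Lambda\ge1}\frac{\e\Lambda(\Lambda-1)}{\Lambda-1+\e}\int_M|w_\Lambda|^2\rho_\psi
\le\sum_{\Lambda\ge1}(\Lambda-1)\int_M|w_\Lambda|^2\rho_\psi
=\frac{d^2}{ds^2}B(\psi_s)-\int_Mc(\psi)\rho_\psi .
\end{equation}

Finally let $\phi$ solve (\ref{twisted}). Then $\Box=-(\Delta+X)$ on invariant functions, and
(\ref{lin}) is the linearization of (\ref{twisted}). The implicit function theorem gives a
smooth family of solutions $\phi_s$, with $\dot\phi=v$ and $\dot\chi=\Box v$ at $s_0$. We
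find $\frac d{ds}\cF_\e=\e\int\dot\psi\,e^{-\chi}$, and so by (\ref{value})
\[
\frac{d^2}{ds^2}\cF_\e=\e\int_M(\ddot\psi-w\,\Box v)\,\rho_\chi=\e\int_Mc(\psi)\rho_\chi+q(\phi).
\]
Since $c(\psi)\ge0$ and $\rho_\chi\le e^{\osc(\phi-\psi)}\rho_\psi$, the proposition follows
from (\ref{harnack}) and (\ref{qpsi}).\QED

\subsection{The spectral gap}

Let $\Lambda(\phi)$ be the smallest eigenvalue of $\Box_\phi$ greater than $1$, and put
$\kappa(\phi)=1-\Lambda(\phi)^{-1}$.

\begin{proposition}\label{gap}
For all $\phi,\psi\in\cH$ we have $|\log\kappa(\phi)-\log\kappa(\psi)|\le2\osc(\phi-\psi)$.
\end{proposition}

\pf{Proposition \ref{gap}} On the segment from $\psi$ to $\phi$ the eigenvalues and
eigenfunctions form analytic branches, by Rellich's theorem, and the multiplicity of $1$ is
constant. Take a branch $\Lambda>1$ with eigenfunction $v$, and put $W=\nabla_\phi v$. Since
$-\nabla_\phi\dv_\phi W=\Lambda W$, the identity (\ref{bochner}) shows that $W$ is a critical
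point, among all vector fields, of the quotient
\[
\int_Ma(W)e^{-\phi}\Big/\int_M|\dv_\phi W|^2e^{-\phi},
\]
with critical value $1-\Lambda^{-1}$. So again we may differentiate with $W$ fixed. As
$a(W)\ge0$, the logarithmic derivative of the numerator is at most $\|\delta\phi\|$ in
modulus. Using $\delta(\dv_\phi W)=-W(\delta\phi)$ and integrating by parts, the derivative
of the denominator is
\[
\int_M\delta\phi\,\big(|\dv_\phi W|^2-2\Lambda|W|_\phi^2\big)e^{-\phi}.
\]
Since $\Lambda\int|W|_\phi^2e^{-\phi}=\int|\dv_\phi W|^2e^{-\phi}$, its logarithmic derivative
is at most $3\|\delta\phi\|$ in modulus. Thus $|\delta\log(1-\Lambda^{-1})|\le4\|\delta\phi\|$
on each branch. After adding a constant to $\phi$ we have
$\|\phi-\psi\|=\frac12\osc(\phi-\psi)$.\QED

\section{The degeneration defined by the flow}\label{degeneration}

In this section, up to Proposition \ref{semistable}, we assume that $h(t)\to0$.

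\subsection{A finite-dimensional model}

We quote the following results. They are stated in the references for the unmodified flow,
and are unaffected by reparametrization.

\begin{theorem}[\cite{CW,CSW}]\label{HT}
There is an integer $k$, with $-kK_M$ very ample, for which the following hold. Let
$\mathbf s(t)$ be a basis of $H^0(M,-kK_M)\cong\mathbf C^N$ which is orthonormal with respect
to $e^{-k\phi_t}$ and $\omega(t)^n$.

(a) $\|\phi_t-\frac1k\log|\mathbf s(t)|^2\|\le C$.

(b) Every sequence $t_i\to\infty$ has a subsequence along which the images of $M$ converge,
in the Hilbert scheme of $\mathbf P^{N-1}$, to a Fano variety $M_\infty$ with klt
singularities. The metrics converge, smoothly on a dense open set, to a weak soliton on
$M_\infty$, and $M_\infty$ is embedded by an orthonormal basis of
$H^0(M_\infty,-kK_{M_\infty})$.

(c) The limit soliton is independent of the sequence, up to holomorphic isometry.
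\end{theorem}

\begin{theorem}[\cite{BW}]\label{red}
If a klt Fano variety $M_\infty$ has a weak soliton with vector field $X$, then the group of
automorphisms preserving $X$ is reductive, and the modified Futaki invariant vanishes on its
Lie algebra.
\end{theorem}

Take $\mathbf s(t)$ to consist of $\mathbf T$-eigenvectors with fixed weights. Then $X$ is
the restriction of a fixed diagonal vector field on $\mathbf P^{N-1}$. Let
$\Gamma\subset GL(N,\mathbf C)$ be its centralizer. Since $\|u\|\to0$, the soliton vector
field of every limit is $X$. By (b) and (c), any two limits differ by a unitary matrix, which
preserves $X$ and so lies in $\Gamma$. We may therefore assume that the images converge to
one variety $M_\infty$. Its stabilizer $G\subset\Gamma$ is reductive. We change the Hermitian
form on $\mathbf C^N$ once, so that $K=G\cap U(N)$ is a maximal compact subgroup of $G$. It
contains the central subgroup $\mathbf T$, and (a) is unaffected.

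Next we use a slice, as in \cite{CSW}. Embed the Hilbert scheme equivariantly in
$\mathbf P(E)$, and let $[e]$ be the point corresponding to $M_\infty$. Choose a $G$-invariant
splitting $E={\rm Lie}(\Gamma)e\oplus E'$, and a complement $\mathfrak m$ of ${\rm Lie}(G)$
in ${\rm Lie}(\Gamma)$. The rule $g[e+z]=[e+g\cdot z]$ defines a linear action of $G$ on
$E'$, and $(\zeta,z)\mapsto\exp(\zeta)[e+z]$ is a local isomorphism
$\mathfrak m\times E'\to\mathbf P(E)$ at the origin.

For large integers $j$ we can thus modify $\mathbf s(j)$, by elements of $\Gamma$ tending to
the identity, so that its Hilbert point is $[e+z_j]$ with $z_j\to0$. The matrices taking
$\mathbf s(j)$ to $\mathbf s(j+1)$ stay in a compact subset of $\Gamma$, and their limit
points lie in $G$. So they have the form $\exp(\zeta_j)g_j$, with $\zeta_j\to0$ in
$\mathfrak m$ and $g_j$ bounded in $G$. The equation
$\exp(\zeta_j)[e+g_j\cdot z_j]=[e+z_{j+1}]$ forces $\zeta_j=0$ for large $j$. Hence, for
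$j_0$ large, all $\mathbf s(j)$ with $j\ge j_0$ lie in the $G$-orbit of
$\mathbf s:=\mathbf s(j_0)$. Put $z=z_{j_0}$.

Let $K\backslash G$ carry its metric $\dist$ of non-positive curvature, and let $o=K$. The
geodesics are $s\mapsto Ke^{s\zeta}g$ with $\zeta\in i\,{\rm Lie}(K)$. Using a $K$-invariant
Hermitian norm on $E'$, define
\[
\psi_x=\tfrac1k\log|g\mathbf s|^2\in\cH\quad(x=Kg),\qquad \Omega=\{Kg:\ |g\cdot z|\le r\}.
\]
Here $r$ is fixed small enough for Lemma \ref{uniform} below, and then $j_0$ is chosen so
that $|z_j|\le r$ for $j\ge j_0$. The set $\Omega$ is convex, because
$|e^{s\zeta}g\cdot z|^2$ is convex in $s$. The map $x\mapsto\psi_x$ takes geodesics to smooth
subgeodesics, and $\|\psi_x-\psi_y\|\le C\dist(x,y)$.

For $t\ge j_0$ let $x(t)\in\Omega$ be the point defined by $\mathbf s(\lfloor t\rfloor)$.
Then
\begin{equation}\label{track}
\|\phi_t-\psi_{x(t)}\|\le C,\qquad \dist(x(t),x(t'))\le C\big(1+\|\phi_t-\phi_{t'}\|\big).
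\end{equation}
The first inequality follows from (a). The second follows by comparing the two $L^2$ norms,
since $\omega^n$ is uniformly equivalent to $\rho$ along the flow.

We call a ray $Ke^{s\zeta}g$, $s\ge0$, \emph{contracting} if $Kg\in\Omega$, the eigenvalues
of $\zeta$ are rational, and $e^{s\zeta}g\cdot z\to0$. Such a ray stays in $\Omega$. Since
$0\in\overline{G\cdot z}$, the Hilbert-Mumford criterion provides a contracting ray
$\gamma_o(s)=Ke^{s\eta}$, which we fix. We denote by $\gamma_x$ the ray from $x$ for which
$\dist(\gamma_x(s),\gamma_o(s))$ is bounded.

\subsection{Estimates for the Fubini-Study metrics}

\begin{lemma}\label{uniform}
(a) If $x\in\Omega$, $w$ is continuous and $\psi_x+w$ is plurisubharmonic, then
$\sup w\le V^{-1}\int_Mw\,\omega_{\psi_x}^n+C$.

(b) On any geodesic in $\Omega$, the function $\cE_0(\psi_x)$ differs from an affine function
by at most $C$.

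(c) Let $x_s$ be a geodesic segment in $\Omega$, and let $\Phi_s$ be the geodesic with the
same endpoints as $\psi_{x_s}$. Then $\|\Phi_s-\psi_{x_s}\|\le C$.
\end{lemma}

\pf{Lemma \ref{uniform}} (a) Estimates of this kind are known (cf.\ \cite{DGG}); here is a
direct proof. Identify $M$ with its image $M_x$ under $g\mathbf s$, which is close to
$M_\infty$. Fix a linear projection $p$ to $\mathbf P^n$ whose center misses $M_\infty$, and a
closed ball $U\subset\mathbf P^n$ over which $p|_{M_\infty}$ is unramified. Near $M_\infty$,
the forms $p^*\omega_{FS}$ and $\omega_{FS}$ differ by $\frac i2\partial\bar\partial$ of a
fixed smooth function. So $w$ differs by a bounded amount from a
$\frac1kp^*\omega_{FS}$-plurisubharmonic function $w'$, and we may assume $\sup w'=0$.

The maximum of $w'$ over the fibers of $p$ is $\frac1k\omega_{FS}$-plurisubharmonic on
$\mathbf P^n$ with supremum $0$. Hence $w'\ge-C$ at some point of $p^{-1}(U)$. The set
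$M_\infty\cap p^{-1}(U)$ lies in a connected, relatively compact open subset of the regular
part of $M_\infty$, over which $M_x$ is a small graph. By the compactness of non-positive
quasi-plurisubharmonic functions, $w'$ is bounded in $L^1(p^{-1}(U))$. The sum of $w'$ over
the fibers is thus bounded in $L^1(U)$, and by the same compactness in $L^1(\mathbf P^n)$.
This bounds $\int w\,(p^*\omega_{FS})^n$ from below. Replacing $p^*\omega_{FS}$ by
$\omega_{FS}$ changes the integral by a bounded amount, by integration by parts.

(b) Let $\mathcal R$ be the Chow form of $M$ embedded by $\mathbf s$. By \cite{SZ,PS},
$\cE_0(\psi_{Kg})$ is a fixed multiple of $\log|g\mathcal R|$, up to a bounded error. Since
$G$ is reductive, there is a linear form $l$ which transforms by a character $\beta$ of $G$
and does not vanish on the Chow form of $M_\infty$. For $Kg\in\Omega$, the norm
$|g\mathcal R|$ is comparable to $|l(g\mathcal R)|=|\beta(g)|\,|l(\mathcal R)|$, and
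$\log|\beta|$ is affine on geodesics.

(c) Write $\Psi_s=\psi_{x_s}$. By maximality $\Phi\ge\Psi$. The function
\[
V^{-1}\int_M(\Phi_s-\Psi_s)\,\omega_{\Psi_s}^n+(n+1)\cE_0(\Psi_s)
\]
is convex, since its $i\partial\bar\partial$ is a positive multiple of the fiber integral of
$i\partial\bar\partial\Phi\wedge(i\partial\bar\partial\Psi)^n$. The first term vanishes at
the endpoints, so it is at most $C$ by (b). Now apply (a).\QED

\begin{lemma}\label{holder}
Let $\psi_s$ be the metrics along a contracting ray. There are constants $a,b$ and
$\alpha>0$, depending on the ray, such that
\[
B(\psi_s)=as+b+O(e^{-\alpha s}),\qquad \cE_X(\psi_s)=as+O(1).
\]
In particular $D(\psi_s)$ is bounded.
\end{lemma}

\pf{Lemma \ref{holder}} We keep track of the error in a computation of the type found in
\cite{Be,Li}. Rescale $s$ so that $\zeta$ has integer eigenvalues. The varieties
$M_\tau=\tau^{-\zeta}gM$ form a flat family $\mathcal M\to\mathbf C$ with central fiber
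$M_0=M_\infty$, so $\mathcal M$ is normal. The central fiber is reduced and irreducible.
Hence the isomorphism $\mathcal O(1)\cong-kK_{\mathcal M/\mathbf C}$ over $\tau\neq0$ extends
to $\mathcal M$ after multiplication by a power of $\tau$. The Fubini-Study metric then
defines volume forms $\sigma_\tau$ on all the fibers, and $\sigma_\tau=e^{as}e^{-\psi_s}$ for
$\tau=e^{-s}$ and a constant $a$. We claim that for smooth functions $H$ on
$\mathbf P^{N-1}$,
\begin{equation}\label{fiber}
\int_{M_\tau}H\sigma_\tau=\int_{M_\infty}H\sigma_0+O(|\tau|^\alpha).
\end{equation}

By inversion of adjunction the pair $(\mathcal M,M_\infty)$ is purely log terminal. Pass to a
log resolution and use a partition of unity. In suitable coordinates $(w_0,w')$ we have
$\tau=w_0^{b_0}w_1^{b_1}\cdots w_n^{b_n}$ with $b_0\ge1$, and the integrand is
\[
\tilde H(w_0,w')\,|w_0|^{2a_0+2}\prod_{i\ge1}|w_i|^{2a_i}\,|dw'|^2 ,
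\]
where $\tilde H$ is smooth with compact support and $a_i>-1$ for $i\ge1$. Either $a_0>-1$, or
$(a_0,b_0)=(-1,1)$ and $\{w_0=0\}$ is the strict transform of $M_\infty$. In both cases
$\tilde H|w_0|^{2a_0+2}$ differs from its value at $w_0=0$ by at most a constant times
\[
|w_0|^{\alpha b_0}=|\tau|^\alpha\prod_{i\ge1}|w_i|^{-\alpha b_i}
\]
for small $\alpha>0$. For small $\alpha$ the product is integrable against
$\prod|w_i|^{2a_i}$, and (\ref{fiber}) follows.

Taking $H=1$ gives the expansion of $B$. Now let $H$ be the function on $\mathbf P^{N-1}$
whose restriction to $M_\tau$ is $\dot\psi_s$. Then
$a=\lim\frac d{ds}B=\int H\sigma_0/\int\sigma_0$. The Hamiltonian $\theta$ is also the
restriction of a fixed function, so $\frac d{ds}\cE_X$ tends to
$a'=V^{-1}\int_{M_\infty}He^\theta(\frac1k\omega_{FS})^n$. The difference $a-a'$ is the
derivative of the modified Ding functional of $M_\infty$ along $e^{s\zeta}$, which is the
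modified Futaki invariant of $\zeta$. It vanishes by Theorem \ref{red}. Finally
$0\le\cE_X''\le C\cE_0''$ along the ray, and $\int_0^\infty s\,\cE_0''\,ds<\infty$ by Lemma
\ref{uniform}(b). Hence $\cE_X(\psi_s)-as$ is bounded.\QED

\subsection{Moving a metric to a prescribed ray}

In the next lemma it is essential that $C$ does not depend on $\varrho$ or $s$.

\begin{lemma}\label{move}
For each $\varrho>0$ there is $L(\varrho)>0$ with the following property. Let $x,y\in\Omega$
with $\dist(x,y)\le\varrho$, and let $\phi\in\cH$, $s\ge L(\varrho)$ and $\delta>0$. Then
there is $\phi'\in\cH$ with
\[
D(\phi')\le D(\phi)+\delta,\qquad \|\phi'-\psi_{\gamma_x(s)}\|\le\|\phi-\psi_y\|+C .
\]
\end{lemma}

\pf{Lemma \ref{move}} We first find a contracting ray from $y$ which at time $s$ is within
distance $1$ of $\gamma_x(s)$. Let $P$ be the parabolic subgroup of those $p$ in the identity
component of $G$ for which $e^{s\eta}pe^{-s\eta}$ converges as $s\to\infty$. Then $G=KP$. The
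sum $E^-\subset E'$ of the negative eigenspaces of $\eta$ contains $z$ and is preserved by
$P$.

Write $x=Kp$ with $p\in P$, so that $\gamma_x(s)=Ke^{s\eta}p$. By the Levi and Cartan
decompositions, $y=Kme^\xi p$, where $m$ lies in the unipotent radical of $P$ and
$\xi\in i\,{\rm Lie}(K)$ commutes with $\eta$. Both are bounded in terms of $\varrho$. In a
maximal abelian subspace containing $\eta$ and $\xi$, choose $\xi'$ very close to $\xi$ so
that $\zeta=\eta-\xi'/s$ has rational eigenvalues. If $s$ is large in terms of $\varrho$,
then $\zeta$ is negative on $E^-$, so the ray $y_\sigma=Ke^{\sigma\zeta}me^\xi p$ is
contracting. Moreover
\[
y_s=Ke^{-\xi'}\,(e^{s\eta}me^{-s\eta})\,e^{\xi}\,e^{s\eta}p ,
\]
and $e^{s\eta}me^{-s\eta}$ tends to the identity uniformly. So $\dist(y_s,\gamma_x(s))\le1$
for $s\ge L(\varrho)$.

Now let $\Phi_\sigma$, $0\le\sigma\le S$, be the geodesic from $\phi$ to $\psi_{y_S}$. By
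(\ref{maxp}) and Lemma \ref{uniform}(c), $\|\Phi_s-\psi_{y_s}\|\le\|\phi-\psi_y\|+C$. By
convexity,
\[
D(\Phi_s)\le\Big(1-\frac sS\Big)D(\phi)+\frac sS\,D(\psi_{y_S}),
\]
and the right side tends to $D(\phi)$ as $S\to\infty$, by Lemma \ref{holder}. Take $S$ large,
and approximate the continuous metric $\Phi_s$ uniformly by an element of $\cH$.\QED

We now drop the standing assumption of this section.

\begin{proposition}\label{semistable}
The following are equivalent: $(A_X)$; $h(t)\to0$; $\inf D>-\infty$. If they hold, then
$\int_0^\infty\|u\|^2dt<\infty$ and $D(\phi_t)\to\inf D$.
\end{proposition}

\pf{Proposition \ref{semistable}} A lower bound for $D$ gives $(A_X)$, by (\ref{MD}). Since
$\dot\mu_X=-Y_X/V$, condition $(A_X)$ and Lemma \ref{basic} give $h\to0$. Assume that $h\to0$.
Lemma \ref{move} with $x=o$, $y=x(t)$, $\phi=\phi_t$ shows that
$D(\psi_{\gamma_o(s)})\le D(\phi_t)+C$ for large $s$. By Lemma \ref{holder}, $D(\phi_t)$ is
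bounded below. So $h^2$ and $\|u\|^2$ are integrable, by Lemma \ref{basic}. Suppose that
$D(\psi)<\lim D(\phi_t)$ for some $\psi\in\cH$. Then (\ref{evi}) shows first that
$d(\phi_t,\psi)$ is bounded, and next that $d(\phi_t,\psi)^2\to-\infty$, which is absurd.\QED

\section{Proof of Theorem \ref{T4}}\label{P4}

By Proposition \ref{semistable}, $D$ is bounded below and the results of Section
\S\ref{degeneration} apply.

We begin with equation (\ref{twisted}). For $\phi,\psi\in\cH$ put
\[
I=\int_M(\phi-\psi)(\nu_\psi-\nu_\phi),\qquad
J(\e)=\cE_X(\chi)-(1-\e)\cE_X(\phi)-\e\cE_X(\psi).
\]
The function $J$ is concave, $J(0)=J(1)=0$, and $I=J'(0)-J'(1)$. Since $\theta$ is bounded,
$-J''=\int|\nabla(\phi-\psi)|_\chi^2\,\nu_\chi$ is comparable to a non-negative linear
combination of the functions $\e^j(1-\e)^{n-1-j}$, $0\le j<n$. Hence $J(\frac12)\ge cI$, and
by concavity $J(\e)\ge c\min(\e,1-\e)I$. The expression minimized in (\ref{Fdef}) satisfies
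\begin{equation}\label{split}
B(\chi)-(1-\e)\cE_X(\phi)-\e\cE_X(\psi)=D(\chi)+J(\e)\le D(\phi)+\e\osc(\phi-\psi).
\end{equation}
Equation (\ref{twisted}) is the continuity path of Tian-Zhu \cite{TZ1}, with reference metric
$\omega_\psi$ and parameter $1-\e$. They show that the path starts at $\e=1$ and continues as
long as $I$ stays bounded. Solutions are minimizers, so (\ref{split}) gives
$J(\e)\le D(\psi)-\inf D$. Thus (\ref{twisted}) is solvable for all $0<\e<1$.

Fix $0<\e\le\frac12$. Take $\psi=\psi_s:=\psi_{\gamma_o(s)}-as$, with $a$ as in Lemma
\ref{holder}, and let $\phi$ solve (\ref{twisted}). Then
\[
{\rm Ric}(\omega_\phi)-\tfrac i2\partial\bar\partial\theta=\omega_\chi\ge\tfrac12\omega_\phi .
\]
Under this condition the Green's function of $\Delta_\phi+X$ has a uniform lower bound
\cite{Ma,CTZ}. Since $(\Delta_\phi+X)(\phi-\psi)\le n+2\|\theta\|$, we get
$\inf(\phi-\psi)\ge\int(\phi-\psi)\nu_\phi-C$. Lemma \ref{uniform}(a) gives
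$\sup(\phi-\psi)\le\int(\phi-\psi)\nu_\psi+C$. Hence $\osc(\phi-\psi)\le I+C$. Set
\[
y(s)=\e^{-1}\big(\cF_\e(\psi_s)-\inf D\big).
\]
As $\cE_X(\psi_s)$ is bounded, the equality in (\ref{split}) yields
\begin{equation}\label{ylower}
\e^{-1}\big(D(\chi)-\inf D\big)+c\osc(\phi-\psi_s)\le y(s)+C .
\end{equation}
Here and below the constants are independent of $\e$ and $s$.

Next we bound $y$ at infinity. Choose $t\ge j_0$ with $D(\phi_t)\le\inf D+\e$. By Lemma
\ref{move} and (\ref{track}), for all large $s$ there is $\phi'$ with
$D(\phi')\le\inf D+2\e$ and $\osc(\phi'-\psi_s)\le C$. Using $\phi'$ in (\ref{split}), we
find
\[
\limsup_{s\to\infty}y(s)\le C_1 .
\]
By Proposition \ref{hessian}, $y$ is smooth and convex. It is bounded below by
(\ref{ylower}), so it decreases to a limit $y(\infty)\le C_1$.

Suppose that $y(s)=C_1+1$ for some $s$. By (\ref{ylower}), the oscillation in Proposition
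\ref{hessian} is then uniformly bounded on $[s,\infty)$. With $b(\sigma)=B(\psi_\sigma)$,
Lemma \ref{holder} gives
\[
1\le y(s)-y(\infty)=\int_s^\infty(\sigma-s)\,y''\,d\sigma
\le\frac C\e\int_s^\infty(\sigma-s)\,b''\,d\sigma
=\frac C\e\big(b(s)-b(\infty)\big)\le\frac{C_2}\e e^{-\alpha s},
\]
where we may assume $C_2\ge1$. This is impossible for
$s\ge s_\e:=\alpha^{-1}\log(2C_2/\e)$. By continuity, $y(s_\e)\le C_1+1$. At $s=s_\e$,
inequality (\ref{ylower}) now shows that
\[
D(\chi)\le\inf D+C\e,\qquad
\osc(\chi-\phi_0)\le C+\osc(\psi_{s_\e}-\phi_0)\le C\log\frac1\e .
\]
Adding a constant to $\chi$ and replacing $\e$ by $\e/C$ completes the proof of Theorem
\ref{T4}.

\section{Proof of Theorem \ref{T2}}\label{P2}

\subsection{The distance}

Let $T\ge2$, and let $\psi\in\cH$ be given by Theorem \ref{T4} with $\e=1/T$. By Lemma
\ref{distance},
\[
\frac12\frac d{dt}d(\phi_t,\psi)^2\le\frac1T+C\|u\|^2d(\phi_t,\psi).
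\]
Since $\|u\|^2$ is integrable and $d(\phi_0,\psi)\le C\log T$, we get
$d(\phi_t,\psi)\le C\log T$ for $t\le T$. Hence
\begin{equation}\label{dlog}
d(\phi_t,\phi_T)\le C\log T\qquad(0\le t\le T).
\end{equation}

\subsection{The length}

Put $\ell(t)=\int_0^th$. We claim that
\begin{equation}\label{length}
\ell(T)\le C\log T\qquad(T\ge2).
\end{equation}
In Euclidean space, a descent curve of a convex function has length at most a constant times
its diameter \cite{MP}. Lemma \ref{move} will provide a substitute for this fact.

We may assume that $\ell(\infty)=\infty$. Let $A\ge1$ be a constant to be chosen. For
$t\ge t_0:=j_0+3$ define $t'$ by $\ell(t')=\ell(t)+A$, and call $t$ \emph{good} if
$h(t')\ge\frac12h(t)$. By Lemma \ref{basic} and (\ref{track}),
$\dist(x(t),x(t'))\le CA$, and for good $t$
\[
D(\phi_t)-D(\phi_{t'})\ge\int_t^{t'}h^2\ge\tfrac12A\,h(t).
\]
Let $L=L(CA)$. For good $t$, Lemma \ref{move} applied to $\phi_{t'}$ gives $\phi'\in\cH$ with
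\begin{equation}\label{drop}
D(\phi_t)-D(\phi')\ge(\tfrac12A-1)\,h(t),\qquad \|\phi'-\psi_{\gamma_{x(t)}(L)}\|\le C .
\end{equation}
Until $A$ is chosen, the constants $C$ do not depend on it.

Fix $T\ge t_0$ and consider $t\in[t_0,T]$. Let $S$ be large in terms of $T$ and $L$, and put
$\psi^S=\psi_{\gamma_o(S)}$. Let $\Phi_s$, $0\le s\le S$, be the geodesic from $\phi_t$ to
$\psi^S$. Its initial velocity $v_t=v(\phi_t,\psi^S)/S$ satisfies $\|v_t\|\le C$. By
convexity of $\dist$, the segment from $x(t)$ to $\gamma_o(S)$, parametrized by $[0,S]$, is
within distance $1$ of $\gamma_{x(t)}(L)$ at time $L$. For good $t$, it follows from Lemma
\ref{uniform}(c), (\ref{maxp}), (\ref{track}) and (\ref{drop}) that $\|\Phi_L-\phi'\|\le C$.
By (\ref{maxp}) again,
\[
\|v(\phi_t,\phi')-Lv_t\|\le C .
\]
The total variation of $\nu-\rho$ is at most $Ch$. So (\ref{convex}) and (\ref{drop}) give
\[
(\tfrac12A-1)\,h\le L\int_Mv_t\,(\nu-\rho)+C_3h .
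\]
Choose $A=2C_3+4$, which also fixes $L$. Then $\int v_t(\nu-\rho)\ge h/L$ at good times,
while $\int v_t(\nu-\rho)\ge-Ch$ at all times. Now integrate (\ref{evi}) with $\psi=\psi^S$
and divide by $S$. Since $d(\phi_t,\psi^S)\le CS$, the triangle inequality and (\ref{dlog})
yield
\[
\frac1L\int_{\rm good}h\,dt-C\int_{\rm bad}h\,dt
\le\frac{d(\phi_{t_0},\psi^S)^2-d(\phi_T,\psi^S)^2}{2S}+C\le C\log T,
\]
where the integrals are over the good and the remaining times in $[t_0,T]$.

To estimate the second integral, view $-\log h$ as a non-decreasing function $\beta$ of
$\ell$. At bad times $\beta(\ell+A)-\beta(\ell)>\log2$. If $\ell(T)\ge A$, the integral of
$\beta(\ell+A)-\beta(\ell)$ over $0\le\ell\le\ell(T)-A$ is at most $A\log(h(0)/h(T))$. So
$\int_{\rm bad}h\,dt\le A+2A\log(h(0)/h(T))$, and
\begin{equation}\label{almost}
\ell(T)\le C\log T+C\log\frac{h(0)}{h(T)} .
\end{equation}
This proves (\ref{length}) if $h(T)\ge1/T$. Otherwise, for large $T$, there is
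$T_1\in[t_0,T]$ with $h(T_1)=1/T$. Then $\ell(T)\le\ell(T_1)+1$, and we apply (\ref{almost})
at $T_1$. The claim is proved.

\subsection{The decay estimates}

Since $h$ is non-increasing, $h(t)\le\ell(t)/t\le Ct^{-1}\log t$. The estimates for
$R-n-\nabla_jX^j=-\Delta u$ and for $Y_X$ now follow from (\ref{smoothing}) and
(\ref{length}). By (\ref{MD}), Lemma \ref{basic} and Proposition \ref{semistable},
\[
\mu_X(\omega(t))-\inf\mu_X\le D(\phi_t)-\inf D+\int_Mu\,\nu
\le C\int_t^\infty h^2+Ch(t)^2\le C\,\frac{(\log t)^2}t .
\]
This proves Theorem \ref{T2}.

\section{Proof of Theorem \ref{T1}}\label{P1}

Write $\Lambda(t)=\Lambda(\phi_t)$ and $\kappa(t)=\kappa(\phi_t)$. The first part of the next
lemma follows an idea of \cite{ZZ}.

\begin{lemma}\label{decay}
Assume that $F_X\equiv0$. Then $\frac d{dt}h^2\le-c(\Lambda-1)h^2$. If moreover
$\ell(\infty)=\infty$, then $\kappa(t)\le Ch(t-3)$ for $t\ge3$.
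\end{lemma}

\pf{Lemma \ref{decay}} Let $u^\perp$ be the projection of $u$ in $L^2(\rho)$ to the
eigenspaces of $\Box_\phi$ with eigenvalue greater than $1$. By (\ref{hdot}),
$-\frac d{dt}h^2\ge(\Lambda-1)\|u^\perp\|_{L^2}^2$. If $\Box_\phi v=v$, then $Z=\nabla_\phi v$
is holomorphic and
\[
\int_Mv\,(e^u-1)\rho=-\int_M(\dv_\phi Z)\,e^u\rho=\int_M(Zu)\,\nu=-F_X(Z)/V=0 .
\]
The function $e^u-1$ is also orthogonal to the constants. Hence
\[
h^2\le\int_Mu\,(e^u-1)\rho=\int_Mu^\perp(e^u-1)\rho\le Ch\,\|u^\perp\|_{L^2},
\]
which proves the first statement.

If $\ell(\infty)=\infty$, we can choose $t_1$ with $\int_t^{t_1}\|u\|=1$. By Proposition
\ref{gap}, $\Lambda-1\ge\kappa\ge e^{-4}\kappa(t)$ on $[t,t_1]$. So
$h(s)\le h(t)e^{-c\kappa(t)(s-t)}$ there, and (\ref{smoothing}) gives
\[
1\le C\int_{t-3}^{t_1}h\le Ch(t-3)\Big(1+\frac1{\kappa(t)}\Big).
\]
Since $\kappa<1$, the second statement follows.\QED

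We can now prove the theorem. The existence of a soliton implies $(A_X)$ \cite{TZ2}, so the
three cases are exclusive. By (\ref{smoothing}), the two integrals in the theorem are
comparable to $\ell(t)$, up to additive constants. By (\ref{osc}) and $\dot\phi_t=u$, we also
have $\|\varphi(t)\|\le C\ell(t)+C$. So it is enough to bound $\ell$ from above and
$\osc\varphi$ from below.

In case (i) the flow converges modulo automorphisms \cite{TZ3,TZZZ}, hence exponentially fast
by \cite[Theorem 3]{PSSW}, and $\ell$ is bounded.

In case (ii) the upper bound is (\ref{length}). By \cite[Proposition 1]{PSSW}, $(A_X)$
implies $F_X\equiv0$. The flow does not converge, so $\|\Delta u\|$ is not integrable
\cite[Theorem 1]{PSSW}, and $\ell(\infty)=\infty$. Lemma \ref{decay} and Theorem \ref{T2}
give $\kappa(t)\le Ct^{-1}\log t$. By Proposition \ref{gap},
\[
2\osc\varphi(t)\ge\log\frac{\kappa(0)}{\kappa(t)}\ge\log\frac t{\log t}-C .
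\]

In case (iii), Proposition \ref{semistable} shows that $c\le h\le h(0)$. Thus $\ell(t)\le Ct$
and $\osc\varphi(t)\ge D(\phi_0)-D(\phi_t)\ge c^2t$. This proves Theorem \ref{T1}.

\section{Proof of Theorem \ref{T3}}\label{P3}

If the flow converges, then $F_X\equiv0$ and $(S)$ holds \cite{PSSW}. Conversely, assume that
$F_X\equiv0$ and that the flow does not converge. We show that $\int_0^t\lambda\le C\log t$
for large $t$.

Let $W$ be the gradient of an eigenfunction of $\Box_{\phi_t}$ with eigenvalue $\Lambda(t)$.
It is orthogonal in $L^2(\rho)$ to the holomorphic vector fields, and by (\ref{bochner})
$\int|\bar\partial W|^2\rho=(\Lambda-1)\int|W|^2\rho$. Now $\lambda$ is the infimum of the
ratio of $\int|\bar\partial W|^2\omega^n$ to the squared $L^2(\omega^n)$ distance from $W$ to
$H^0(M,T^{1,0})$. Since $f$ is bounded, $\lambda\le C(\Lambda-1)$.

In case (iii) of Theorem \ref{T1}, $h$ has a positive lower bound, so the first part of Lemma
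\ref{decay} gives $\int_0^\infty(\Lambda-1)\,dt<\infty$. In case (ii), the second part gives
$\Lambda(t)-1\le2\kappa(t)\le Ch(t-3)$ for large $t$, and we conclude by (\ref{length}).
Q.E.D.

\section{Further remarks and questions}\label{remarks}

\noindent(1) In case (ii), is $\|R-n-\nabla_jX^j\|_{C^0}$ comparable to $1/t$ at every large
time? Theorem \ref{T1} proves this on average. It shows that
$\limsup t\|R-n-\nabla_jX^j\|_{C^0}>0$, and that the times at which
$t\|R-n-\nabla_jX^j\|_{C^0}\ge A$ have upper logarithmic density at most $C/A$. The pointwise
upper bound would follow from an inequality $D(\phi_t)-\inf D\le Ch(t)$, which we have not
proved.

\bigskip\noindent(2) Under $(A_X)$, the solutions of the continuity path (\ref{twisted}) with
$\psi=\phi_0$ satisfy $\osc(\phi-\phi_0)\le C\log(1/\e)$ for $\e\le\frac12$. To see this, use
the metric of Theorem \ref{T4} as a competitor in (\ref{split}), and repeat the derivation of
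(\ref{ylower}). For $X=0$ this bounds the blow-up of Aubin's path on any K-semistable Fano
manifold.

\bigskip\noindent(3) Does the expansion of \cite{Lam} in iterated logarithms persist when
$M_\infty$ is singular, or when $X\neq0$? Theorem \ref{T1} shows that the leading order is
the same. A first step would be to prove that $\osc\varphi(t)/\log t$ has a limit.

\end{document}
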